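\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}
\def\CCI{\hat{\mathbb{C}}}
\def\BB{\mathbb{B}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\e{\varepsilon}
\def\Att{\operatorname{Att}}
\def\vol{\operatorname{vol}}

\begin{document}
\title{Random perturbations of holomorphic maps\\ and the absence of metastability
\footnote{2020 Mathematics Subject Classification: 37F10, 37H30, 60J05. Keywords: random complex dynamics, cooperation principle, metastability, escape time, mixing time.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how long an orbit of a rational map, perturbed by noise of size $\e$, can avoid the attracting cycles. For complex Gaussian noise we prove that the expected time is at most $\e^{-4+o(1)}$, for every rational map with an attracting cycle and every initial point. No hyperbolicity is assumed: the map may have Cremer points, rotation domains or a Julia set of positive area. We deduce a dichotomy for the mixing time of the perturbed system. It is polynomial in $1/\e$ if the map has at most one attracting periodic point, and at least $\exp(c/\e^2)$ otherwise. We also obtain polynomial bounds for polynomials with noise uniform on a disk, which makes a theorem of Forn\ae ss and Sibony quantitative in that case, and for entire maps of $\CC^k$, including complex H\'enon maps.
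\end{abstract}

\section{Introduction}
This paper concerns the time scales of small random perturbations of holomorphic maps.

Forn\ae ss and Sibony (\cite{FS}) discovered that noise simplifies the dynamics of a rational map $f$. If $f$ has an attracting cycle and the parameter of a generic holomorphic family through $f$ is drawn at each step from a small disk, then every initial point is almost surely absorbed by a neighborhood of the attracting cycles. Sumi (\cite{S1,S2}) extended this to a general theory, the cooperation principle, and proved that the averaged dynamics of a fixed mean stable system converges exponentially fast. He also treated polynomial automorphisms of $\CC^2$ (\cite{S3}). For quadratic polynomials, Lech and Zdunik (\cite{LZ}) and Watanabe (\cite{W}) used exponential tails of the escape time to prove that random Julia sets are totally disconnected.

In these results the noise is fixed, and the following question is left open: {\bf how long does absorption take when the size $\e$ of the noise tends to zero?} A set that holds noisy orbits for a time exceeding every power of $1/\e$ behaves in practice like an attractor, and we call it metastable. Under Gaussian noise an attracting cycle is metastable, with lifetime at least $\exp(c/\e^2)$. So is a chaotic attractor of a real quadratic map (Example~\ref{ex:real}). Accordingly, the general bound for mixing times under Gaussian noise is exponential in $1/\e^2$ (see \cite{BRS}). A non-hyperbolic rational map has several candidates for metastable sets: neighborhoods of Cremer points, infinitely renormalizable pieces, and Julia sets of positive area (\cite{BC}). We show that none of them is metastable.

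\medskip
\noindent{\bf Main results (informal version).}
\begin{itemize}
\item[(I)] Under Gaussian noise, an orbit of a rational map comes close to an attracting cycle in expected time at most $\e^{-4+o(1)}$. If there is no attracting cycle, it visits any prescribed disk in that time (Theorem~\ref{t:hit}).
\item[(II)] The mixing time is either polynomial in $1/\e$ or at least $\exp(c/\e^2)$. The number of attracting periodic points decides which case occurs (Theorem~\ref{t:mix}).
\item[(III)] Polynomial bounds also hold for polynomials with noise uniform on a disk (Theorem~\ref{t:unif}) and for entire maps of $\CC^k$ (Theorem~\ref{t:high}).
\end{itemize}

The exponents do not depend on the map. To our knowledge, no polynomial bound was known even for a general quadratic polynomial. A Siegel disk shows that the exponent in (I) cannot be lowered below $2$ (Example~\ref{ex:siegel}).

The proof of (I) has two steps. First we show that every point can be steered to the target in $n=\e^{-2+o(1)}$ steps by perturbations of total $\ell^2$-norm at most $\e$ (Lemma~\ref{l:control}). This is an effective form of the idea, which goes back to \cite{FS}, that only an attracting cycle can resist all small perturbations.

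Second, we pass from this single steered orbit to a set of noise sequences of probability at least $c/n$ (Proposition~\ref{p:transfer}). The usual method of following the steered orbit inside a tube can lose a factor exponential in $n$. We use instead Klartag's decomposition (\cite{K}) of the Gaussian measure into Gaussian measures on complex lines, each centered at a noise sequence that reaches the target. On each line we construct a chain of disks, as in Domar's proof of the log-log theorem (\cite{D}).

Section~\ref{Main} contains the precise statements, and section~\ref{Tools} the known facts that we need. The proofs occupy section~\ref{Proofs}. Examples follow in section~\ref{Examples}.

\section{Main results}\label{Main}
Let $d$ be the chordal distance on $\CCI$, so that $d(z,\infty)=2/\sqrt{1+|z|^2}$. We write $B(S,\delta)$ for the open $\delta$-neighborhood of $S\subset\CCI$. Norms $\|\cdot\|$ of derivatives of maps into $\CCI$ refer to the metric $2|dz|/(1+|z|^2)$. Euclidean disks in $\CC$ and balls in $\CC^k$ are denoted by $D(a,r)$ and $\BB(a,r)$, and $\DD:=D(0,1)$. The standard Gaussian measure $\gamma_M$ on $\CC^M$ has density $(2\pi)^{-M}e^{-|\xi|^2/2}$. For a holomorphic self-map $f$, let $\Att(f)$ be the set of its attracting periodic points, including the superattracting ones.

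\begin{df}
Let $f$ be a rational map of degree at least two. A {\bf perturbation} of $f$ is a holomorphic map $\Phi:\CC^q\times\CCI\to\CCI$ with $\Phi(0,\cdot)=f$. We put $b(z):=\|\partial_\lambda\Phi(0,z)\|$, where $\lambda$ is the first variable, and call $\Phi$ {\bf non-degenerate} if $b>0$ on $\CCI$. For $\e>0$ we consider the Markov chain
\begin{equation}\label{eq:chain}
Z_0=z,\qquad Z_n=\Phi(\e\xi_n,Z_{n-1}),
\end{equation}
where $\xi_1,\xi_2,\ldots$ are independent with law $\gamma_q$. For this and later chains, $\PP_z$ and $\EE_z$ denote probability and expectation, and $\tau(U):=\inf\{n\geq0\mid Z_n\in U\}$.
\end{df}

For example, $\Phi(\lambda,z)=\exp(\lambda)\cdot f(z)$ with $\lambda\in\mathfrak{sl}_2(\CC)\cong\CC^3$ is non-degenerate for every $f$. If $f$ is a polynomial, then $\Phi(\lambda,z)=f(z)+\lambda$ satisfies $b>0$ except at $\infty\in\Att(f)$.

\begin{thm}[{\bf Absence of metastability}]\label{t:hit}
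Let $\Phi$ be a perturbation of $f$. Let $S\subset\CCI$ be a non-empty finite set such that $\Att(f)\subset S$ and $b>0$ outside $S$.
\begin{enumerate}
\item For each $\delta\in(0,1)$ there are $C,\e_0>0$ such that for all $\e<\e_0$ and $z\in\CCI$,
$$\EE_z\,\tau(B(S,\delta))\leq C\e^{-4}\log^{18}(1/\e).$$
\item If $\Phi$ is non-degenerate, there are $C,\e_0>0$ such that for all $\e<\e_0$, $\delta\in[\e,1)$ and $z\in\CCI$,
$$\EE_z\,\tau(B(S,\delta))\leq C\delta^{-8}\e^{-4}\log^{18}(1/\e).$$
\end{enumerate}
\end{thm}

Let $P$ be the transition kernel of (\ref{eq:chain}). The {\bf mixing time} $t_{\rm mix}(\e)$ is the least $n$ such that $|P^n(z,E)-P^n(z',E)|\leq1/2$ for all $z,z'\in\CCI$ and all Borel sets $E$.

\begin{thm}[{\bf Dichotomy for the mixing time}]\label{t:mix}
Let $\Phi$ be a non-degenerate perturbation of $f$. The following hold for all sufficiently small $\e$.
\begin{enumerate}
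\item If $\sharp\Att(f)\leq1$, then $t_{\rm mix}(\e)\leq\e^{-37}$. Hence there is a unique stationary probability measure $\nu_\e$, and $|P^n(z,E)-\nu_\e(E)|\leq2^{1-n\e^{37}}$ for all $n$, $z$ and $E$.
\item If $\sharp\Att(f)\geq2$, then $t_{\rm mix}(\e)\geq\exp(c/\e^2)$, where $c>0$ does not depend on $\e$.
\end{enumerate}
\end{thm}

The next theorem treats bounded noise, as in \cite{FS,W}.

\begin{thm}\label{t:unif}
Let $f$ be a polynomial of degree at least two, and let $W\subset\CCI$ be an open neighborhood of $\Att(f)$. Let $Z_n=f(Z_{n-1})+\e\xi_n$, where the $\xi_n$ are independent and uniformly distributed on $\DD$. Then $\sup_z\EE_z\,\tau(W)\leq\e^{-7}$ for all sufficiently small $\e$.
\end{thm}

In the last theorem, $\Att(F)$ may be empty or infinite.

\begin{thm}\label{t:high}
Let $F:\CC^k\to\CC^k$ be holomorphic and let $R\geq1$. Let $Z_n=F(Z_{n-1})+\e\xi_n$, where the $\xi_n$ are independent with law $\gamma_k$. Let $\tau$ be the first time at which $|Z_n|>R$ or $\operatorname{dist}(Z_n,\Att(F))<\e$. Then there is $C>0$ such that $\sup_z\EE_z\,\tau\leq C\e^{-4k(k+2)}$ for all sufficiently small $\e$.
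\end{thm}

\begin{rem}
We do not claim that these exponents are optimal. For rational maps other than polynomials we treat only Gaussian noise, and we leave the corresponding bound for uniform noise open.
\end{rem}

\section{Background and tools}\label{Tools}
{\bf (I) Attracting cycles.} For a rational map $f$ of degree at least two, $\Att(f)$ is finite (\cite{M}). Its points $a$ have arbitrarily small, pairwise disjoint disk neighborhoods $W_a$ with $f(\overline{W_a})\subset W_{f(a)}$. All maps sufficiently close to $f$ send $W_a$ into $W_{f(a)}$ and contract the hyperbolic metrics of these disks by a uniform factor.

\medskip
{\bf (II) Decomposition of the Gaussian measure.} Klartag proved the following theorem by means of Eldan's stochastic localization (\cite{E}).

\begin{thm}[{\cite[Theorem 3.3]{K}}]\label{t:K}
Let $1\leq k\leq M$, let $\Omega\subset\CC^M$ be open with $0\in\Omega$, and let $G:\Omega\to\CC^k$ be holomorphic with $G(0)=0$. Suppose that $0$ is a regular value of $G$ and that $G^{-1}(0)$ is closed in $\CC^M$. Then $\gamma_M$ is the law of $a+VT$, where $a$ is a random point of $G^{-1}(0)$, $V:\CC^k\to\CC^M$ is a random complex linear map of norm at most $1$, and $T$ has law $\gamma_k$ and is independent of $(a,V)$.
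\end{thm}

In the wording of \cite{K}, $\gamma_M$ is a mixture of complex Gaussian measures which are centered on $G^{-1}(0)$, supported in $k$-dimensional affine subspaces, and more curved than the standard one.

\medskip
{\bf (III) Markov chains.} By the Markov property,
\begin{equation}\label{eq:markov}
\inf_z\PP_z(\tau(U)\leq n)\geq p>0\quad\Longrightarrow\quad\sup_z\EE_z\,\tau(U)\leq n/p.
\end{equation}
The quantity $\sup_{z,z',E}|P^n(z,E)-P^n(z',E)|$ is submultiplicative in $n$. It is at most the largest probability, over $z,z'$, that coupled chains started at $z$ and $z'$ differ at time $n$. To construct couplings we use Nummelin's splitting (\cite{N}) and Ornstein's coupling of random walks (see \cite{L}).

\section{Proofs of the main results}\label{Proofs}
Throughout, $\e$ is sufficiently small, and $c,C$ denote positive constants independent of $\e$ and of the initial point. For $h=(h_1,\ldots,h_m)\in(\CC^q)^m$ we put $|h|^2=\sum_j|h_j|^2$ and
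$$z_0(z,h):=z,\qquad z_j(z,h):=\Phi(\e h_j,z_{j-1}(z,h))\quad(1\leq j\leq m).$$

\subsection{Proof of Theorem~\ref{t:hit}}\label{ss:hit}
We begin with the deterministic step.

\begin{lem}\label{l:control}
Let $S\supset\Att(f)$ be finite and non-empty. Let $\beta>0$ and $\delta\in[\e/2,1)$, and suppose that $b\geq\beta$ outside $U:=B(S,\delta)$. Then there is an integer $N\leq C\delta^{-2}\e^{-2}\log^9(1/\e)$ such that for each $z\in\CCI$ we can find $m\leq N$ and $h\in(\CC^q)^m$ with $|h|\leq1/2$ and $z_m(z,h)\in U$. The constant $C$ and the required smallness of $\e$ depend only on $\Phi$ and $\beta$.
\end{lem}

\begin{proof}
After conjugating by a rotation of the sphere, we may assume $\infty\in S$. Then $\CCI\setminus U\subset D(0,R)$, where $R:=2/\delta\leq4/\e$. Put
$$J:=\lceil4\log_2(1/\e)\rceil,\qquad n:=\lceil C_1R^2\e^{-2}J^8\rceil,\qquad N:=(J+2)n.$$
The constant $C_1\geq1$ will be chosen at the end, and the other constants do not depend on it. For $0\leq i\leq J+2$, let
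$$V_i:=\{y\in\CCI\mid z_m(y,h)\notin U\text{ whenever }0\leq m\leq in\text{ and }|h|^2\leq i/(8J)\}.$$
Then $\CCI\setminus U=V_0\supset V_1\supset\cdots$. Concatenating sequences, we see that
\begin{equation}\label{eq:V}
y\in V_{i+1},\quad m\leq n,\quad|h|^2\leq1/(8J)\quad\Longrightarrow\quad z_m(y,h)\in V_i.
\end{equation}
It suffices to prove $V_{J+2}=\emptyset$. Suppose that $z\in V_{J+2}$, and put $x_k:=f^k(z)$. We shall find an attracting periodic point outside $U$.

{\em Step 1: choice of a scale.} For $1\leq k\leq n$ and $0\leq i\leq J+1$, let $d_i(k)$ be the Euclidean distance from $x_k$ to $\CC\setminus V_i$. Clearly $d_0(k)\leq R$. By (\ref{eq:V}), $\Phi(\lambda,x_{k-1})\in V_{J+1}$ for $|\lambda|\leq\e/\sqrt{8J}$. We have $b(x_{k-1})\geq\beta$, and the second derivatives of $\Phi$ are bounded on $\{|\lambda|\leq1\}\times\CCI$. Hence these points cover a disk about $x_k$ of radius $c\e/\sqrt J$, and
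$$4/\e\geq d_0(k)\geq d_1(k)\geq\cdots\geq d_{J+1}(k)\geq c\e/\sqrt J.$$
As $2^J\geq\e^{-4}$, there is $i\leq J$ with $d_i(k)\leq2d_{i+1}(k)$. Let $r$ be the power of $2$ with $r\leq d_{i+1}(k)<2r$.

There are at most $CJ^2$ possible pairs $(i,r)$, so one pair occurs for a set $\mathcal K$ of at least $cn/J^2$ times $k$. We fix this pair. Then $c\e/\sqrt J\leq r\leq R$, and for each $k\in\mathcal K$ we have $D(x_k,r)\subset V_{i+1}$ and a point $a_k\in\CC\setminus V_i$ with $r\leq|a_k-x_k|<4r$.

Cover $D(0,R)$ by at most $C(RJ/r)^2$ sets of diameter at most $r/(2J)$. One of them contains $x_{k_0},\ldots,x_{k_v}$, where $k_0<\cdots<k_v$ belong to $\mathcal K$ and $v+1\geq cnr^2/(R^2J^4)$. This lower bound is at least $cJ^3$, which is large. Therefore
\begin{equation}\label{eq:v}
v-1\geq cC_1r^2J^4/\e^2.
\end{equation}
Let $\Delta$ be the closed disk with center $x_{k_0}$ and radius $r/J$.

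{\em Step 2: the response to perturbations is small.} For $y\in\Delta$ and $1\leq j\leq n$, let $s_j(y)$ be the Euclidean norm of the complex gradient of $h\mapsto z_j(y,h)$ at $h=0$. We claim that
\begin{equation}\label{eq:s}
s_j(y)\leq CrJ^{3/2}\qquad\text{for }j=k_l-k_0,\ 1\leq l\leq v.
\end{equation}
By (\ref{eq:V}), the function
$$u(y,h):=\log\frac{6R}{|z_j(y,h)-a_{k_l}|}$$
is positive and pluriharmonic for $y\in D(x_{k_0},r)$ and $|h|<1/\sqrt{8J}$. Also $u(x_{k_0},0)\leq\log(6R/r)\leq CJ$. Harnack's inequality in $y$ gives $|u(y,0)-u(x_{k_0},0)|\leq C$ on $\Delta$. So on $\Delta$ we have $|z_j(y,0)-a_{k_l}|\leq Cr$ and $u(y,0)\leq CJ$. The gradient estimate for positive harmonic functions, applied on complex lines through $h=0$, gives
$$\frac{s_j(y)}{|z_j(y,0)-a_{k_l}|}\leq2\sqrt{8J}\,u(y,0)\leq CJ^{3/2}.$$
This proves (\ref{eq:s}).

{\em Step 3: contraction.} Fix $y\in\Delta$ and write $s_j=s_j(y)$. The points $y_j:=f^j(y)$, $j\leq n$, lie in $V_i\subset\CC\setminus U$. Hence for $j<n$ the Euclidean norm $e_j:=\e|\partial_\lambda\Phi(0,y_j)|$ is at least $\beta\e/2$. By the chain rule, $s_1=e_0$ and $s_{j+1}^2=|f'(y_j)|^2s_j^2+e_j^2$. Thus the numbers $Q_j:=|(f^j)'(y)|^2/s_j^2$ satisfy
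$$Q_{j+1}=Q_j\,(1-e_j^2/s_{j+1}^2).$$
In particular, $Q_j$ does not increase. By (\ref{eq:s}), it is multiplied by at most $\exp(-c\e^2/(r^2J^3))$ each time $j+1$ equals one of $k_2-k_0,\ldots,k_v-k_0$.

Cauchy's estimate gives $|f'(y)|\leq2R/r$, so $Q_1\leq CJ\e^{-6}$. For $m:=k_v-k_0$ we obtain from (\ref{eq:v}) and (\ref{eq:s}) that
$$|(f^m)'(y)|^2=s_m^2Q_m\leq\e^{-9}\exp(-cC_1J).$$
If $C_1$ is large enough, then $|(f^m)'|\leq1/2$ on $\Delta$. Since $|x_{k_v}-x_{k_0}|\leq r/(2J)$, the map $f^m$ is a contraction of $\Delta$ into itself. Its fixed point belongs to $\Att(f)$ and to $V_{i+1}\subset\CCI\setminus U$. This contradicts $\Att(f)\subset S$.
\end{proof}

The next two lemmas adapt Domar's argument (\cite{D}).

\begin{lem}\label{l:cover}
Let $A\geq1$, $t_1,\ldots,t_p\in\CC^k$ and $r_1,\ldots,r_p>0$, with $|t_{j+1}-t_j|\leq Ar_j$ for $j<p$. Suppose that $Ar_p\geq1/4$ or $|t_p-t_1|\geq1/2$. Then $\vol\bigcup_j\BB(t_j,r_j)\geq cA^{-2k}p^{1-2k}$, where $c$ depends only on $k$.
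\end{lem}

\begin{proof}
The union of the closed balls $\overline{\BB(t_j,Ar_j)}$ is connected and has diameter at least $1/2$. By Vitali's lemma, it is covered by the threefold dilates of a disjoint subfamily, indexed by a set $I$. Hence $\sum_{j\in I}6Ar_j\geq1/2$. The balls $\BB(t_j,r_j)$, $j\in I$, are disjoint, and H\"older's inequality gives $\sum_{j\in I}r_j^{2k}\geq p^{1-2k}(12A)^{-2k}$.
\end{proof}

\begin{lem}\label{l:chain}
Let $L\geq1$, $n\geq1$ and $\delta\in(0,1)$. Let $g_0,\ldots,g_n:\DD\to\CCI$ be holomorphic, with $g_0$ constant and $\|g_m'\|\leq L(\|g_{m-1}'\|+1)$ at each point for $1\leq m\leq n$. If $g_n(0)\in B(x,\delta/2)$ for a point $x\in\CCI$, then the set $\bigcup_mg_m^{-1}(B(x,\delta))$ has area at least $c\delta^4/n$, where $c$ depends only on $L$.
\end{lem}

\begin{proof}
Put $A:=65L/\delta^2$. We call $(t,m)$ a hit if $g_m(t)\in B(x,\delta/2)$. For a hit with $|t|<3/4$, its radius is the largest $r\leq1/(4A)$ such that $g_m(D(t,r))\subset B(x,\delta)$.

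We claim that if $r<1/(4A)$, then $m\geq1$ and there is a hit $(t',m-1)$ with $|t'-t|<Ar$. Indeed, $g_m$ maps some point of $\partial D(t,r)$ outside $B(x,\delta)$. So there is $t''\in\overline{D(t,r)}$ with $\|g_m'(t'')\|\geq\delta/(2r)\geq2L$. Hence $m\geq1$ and
$$\|g_{m-1}'(t'')\|\geq\frac{\delta}{4Lr}.$$
Suppose that $g_{m-1}$ omits $B(x,\delta/2)$ on $D(t,Ar)$. After rotating $x$ to $\infty$, we have $|g_{m-1}|\leq4/\delta$ on this disk. Cauchy's estimate then gives
$$\|g_{m-1}'(t'')\|\leq\frac{16}{\delta Ar}=\frac{16\delta}{65Lr},$$
a contradiction. This proves the claim.

Starting from the hit $(0,n)$, we apply the claim repeatedly until the radius equals $1/(4A)$ or $|t|\geq1/2$. The index $m$ decreases at each step, so we obtain at most $n+1$ hits. Lemma~\ref{l:cover} with $k=1$ completes the proof.
\end{proof}

We now put Theorem~\ref{t:K} in the form that we need.

\begin{lem}\label{l:slice}
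Let $G$ be a holomorphic map from $(\CC^q)^n$ to $\CC^k$, or to $\CCI$ (in which case $k:=1$), where $n\leq e^{1/\e}$. Let $|h|\leq1$ and suppose that $G(h)$ is a regular value. Call an affine map $\xi(t)=a+Vt$ from $\CC^k$ to $(\CC^q)^n$ admissible if $G(a)=G(h)$, $\|V\|\leq1$, and $\e|\xi_j(t)|\leq1$ for all $j$ and all $|t|<2$. Let $E$ be a Borel set such that
$$\vol\{t\in\BB(0,2)\mid\xi(t)\in E\}\geq v$$
for every admissible map. Then $\gamma_{qn}(E)\geq cv$, where $c$ depends only on $k$.
\end{lem}

\begin{proof}
We apply Theorem~\ref{t:K} to $G(h+\cdot)$, read in a chart centered at $G(h)$. It shows that the translate $\gamma^h$ of $\gamma_{qn}$ by $h$ is the law of $\xi(T)=a+VT$, with $G(a)=G(h)$ and $\|V\|\leq1$.

For a suitable $C_0=C_0(k)$ and small $\e$, each of the events
$$|T|\leq C_0,\qquad|\langle\xi(T)-h,h\rangle|\leq4,\qquad\max_j\e|\xi_j(T)|\leq1/2$$
has probability at least $9/10$. When all three occur, the map $\xi(\cdot)$ is admissible and $|\langle\xi(t)-h,h\rangle|\leq C_0+6$ for $|t|<2$. These two properties depend only on $(a,V)$, and they hold with probability at least $7/10$.

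For such $(a,V)$, the conditional probability that $|T|<2$ and $\xi(T)\in E$ is at least $cv$. On this event,
$$\frac{d\gamma_{qn}}{d\gamma^h}(\xi(T))=\exp\left(-\operatorname{Re}\langle\xi(T)-h,h\rangle-|h|^2/2\right)\geq e^{-C_0-7}.$$
Taking expectations gives $\gamma_{qn}(E)\geq cv$.
\end{proof}

\begin{prop}\label{p:transfer}
Let $1\leq n\leq e^{1/\e}$, $\delta\in(0,1)$ and $x\in\CCI$. If $z_n(z,h)\in B(x,\delta/2)$ for some $h$ with $|h|\leq1/2$, then
$$\PP_z\big(\tau(B(x,\delta))\leq n\big)\geq c\delta^4/n,$$
where $c$ depends only on $\Phi$.
\end{prop}

\begin{proof}
Put $G:=z_n(z,\cdot)$. If $G$ is constant, the probability is $1$. Otherwise $G$ is an open map. By Sard's theorem we may then move $h$ so that $|h|\leq1$ and $G(h)$ is a regular value in $B(x,\delta/2)$.

Let $L\geq1$ bound the first derivatives of $\Phi$ on $\{|\lambda|\leq1\}\times\CCI$. For an admissible map $\xi(t)$, the functions $g_m(t):=z_m(z,\xi(t))$ satisfy the hypotheses of Lemma~\ref{l:chain}. So Lemma~\ref{l:slice} applies to the event $\{\tau(B(x,\delta))\leq n\}$ with $v=c\delta^4/n$.
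\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:hit}:}
We apply Lemma~\ref{l:control} with $\delta/2$ in place of $\delta$. In statement 1 we let $\beta$ be a positive lower bound for $b$ outside $B(S,\delta/2)$. In statement 2 we take $\beta=\min b$, which is independent of $\delta$. Proposition~\ref{p:transfer} gives $\PP_z(\tau(B(S,\delta))\leq N)\geq c\delta^4/N$ for all $z$. By (\ref{eq:markov}),
$$\EE_z\,\tau(B(S,\delta))\leq C\delta^{-4}N^2\leq C\delta^{-8}\e^{-4}\log^{18}(1/\e).$$
Both statements follow. \qed

\subsection{Proof of Theorem~\ref{t:mix}}
We first record a standard consequence of splitting and coupling.

\begin{lem}\label{l:couple}
Let $P$ be a Markov kernel on $\CCI$, let $\mu$ be a probability measure carried by a Borel set $U$, and let $\theta\in(0,1/2)$. Suppose that $P(y,\cdot)\geq2\theta\mu$ for $y\in U$ and that $\sup_z\EE_z\,\tau(U)\leq T$, where $T\geq1$. Then the mixing time is at most $CT^3$, where $C$ depends only on $\theta$.
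\end{lem}

\begin{proof}
We realize the chain as follows. From a point $y\in U$, with probability $\theta$ we draw the next point from $\mu$ and call its time a renewal. Otherwise we draw it from $(P(y,\cdot)-\theta\mu)/(1-\theta)$. Let $R_0<R_1<\cdots$ be the renewal times.

The pieces of the orbit between renewals are independent and identically distributed, and they are independent of the initial piece. Both $R_0$ and the gaps $R_{j+1}-R_j$ have mean at most $T':=(T+1)/\theta$. A gap takes each of the values $1$ and $2$ with probability at least $\theta^2$.

Consider two such chains, with renewal times $R_j$ and $R_j'$. We couple their $j$-th gaps, independently for different $j$. With probability $2\theta^2$ the two gaps are independent and uniform on $\{1,2\}$. Otherwise they are equal and are drawn from the remaining part of the gap law. The pieces of the orbits are then sampled conditionally on their lengths. Thus $R_j-R_j'$ is a lazy simple random walk. From the first $j$ with $R_j=R_j'$ onward we use identical pieces, so the chains coincide from time $R_j$ on.

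With probability at least $9/10$ we have $|R_0-R_0'|\leq20T'$. In that case the walk reaches $0$ within $M:=\lceil CT'^2\rceil$ steps with probability at least $9/10$. Finally, $R_M\leq10(M+1)T'$ with probability at least $9/10$. Hence the chains coincide by time $CT^3$ with probability at least $7/10$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:mix}:}
Suppose that $\sharp\Att(f)\leq1$. Then $f$ has a fixed point $x$ with $\Att(f)\subset\{x\}$. Let $U:=B(x,\e)$, and let $\mu$ be the normalized area on $U$. By statement 2 of Theorem~\ref{t:hit},
$$\sup_z\EE_z\,\tau(U)\leq C\e^{-12}\log^{18}(1/\e).$$
In a coordinate centered at $x$, the maps $(\xi,w)\mapsto\e^{-1}\Phi(\e\xi,\e w)$ converge locally uniformly as $\e\to0$, together with their derivatives, to a linear map. This linear map is onto in $\xi$ because $b(x)>0$. Hence $P(y,\cdot)\geq2\theta\mu$ for all $y\in U$, with $\theta>0$ independent of $\e$. Lemma~\ref{l:couple} gives $t_{\rm mix}(\e)\leq\e^{-37}$. The rest of statement 1 follows from submultiplicativity.

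Suppose next that $a,a'\in\Att(f)$ are distinct. Take the disks of section~\ref{Tools}(I), and $\rho>0$ such that $\Phi(\lambda,W_y)\subset W_{f(y)}$ for all $|\lambda|\leq\rho$ and $y\in\Att(f)$. Then
$$P^n(y,W_{f^n(y)})\geq1-n\,\gamma_q(\{|\xi|>\rho/\e\})\geq1-ne^{-c/\e^2}\qquad(y=a,a').$$
Since $f$ permutes $\Att(f)$, the disks $W_{f^n(a)}$ and $W_{f^n(a')}$ are disjoint. Statement 2 follows. \qed

\subsection{Proof of Theorem~\ref{t:unif}}
Theorem~\ref{t:K} does not apply to uniform noise. We replace it by the maximum principle.

Let $S:=\Att(f)$, which contains $\infty$, and let $\Phi(\lambda,z):=f(z)+\lambda$. Fix a small $\delta$ with $B(S,\delta)\subset W$. By section~\ref{Tools}(I), there are $\delta'\in(0,\delta)$ and $\kappa\in(0,1)$ with the following property for each finite $a\in S$. Two orbits that start in $B(a,\delta')$ and are driven by the same noise of modulus at most $\e$ stay in the $\delta/2$-neighborhood of the cycle of $a$, and after $j$ steps they are at Euclidean distance at most $C\kappa^j$.

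Let $z\in\CC$. By Lemma~\ref{l:control} we have $z_m(z,h)\in B(a,\delta'/2)$ for some $a\in S$, $|h|\leq1/2$ and $m\leq N:=\lceil C\e^{-2}\log^9(1/\e)\rceil$. We extend $h$ by zeros to length $n:=2N$. Put $w:=K/N$, where the constant $K\geq1$ will be chosen below, and let $\mathcal R:=\{1-3w<|t|<1\}$. For $\eta\in\DD^n$ and $t\in\DD$, define
$$\psi(\eta):=\left(\frac{\eta_j+h_j}{1+\overline{h_j}\eta_j}\right)_{j=1}^n\in\DD^n,\qquad g_j(t):=z_j(z,\psi(t\eta)).$$
The $g_j$ are holomorphic with values in $\CC$, and $g_m(0)=z_m(z,h)$.

\begin{lem}\label{l:ring}
If $K$ is large enough, then for every $\eta\in\DD^n$ the set $\mathcal R\cap\bigcup_{j\leq n}g_j^{-1}(W)$ has area at least $cw^2/n$.
\end{lem}

\begin{proof}
{\em Case 1: some $g_j$ takes a value in $B(\infty,\delta/2)$ on $\{|t|\leq1-w\}$.} By the maximum principle, it does so at a point $t_0$ with $|t_0|=1-w$. The coordinates of $\psi(t\eta)$ have $t$-derivatives bounded by $3$. So Lemma~\ref{l:chain} applies on $D(t_0,w)\subset\mathcal R$ after rescaling, and it gives the desired bound.

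{\em Case 2: otherwise.} Then $a\neq\infty$, and $|g_j|\leq4/\delta$ on $\{|t|\leq1-w\}$ for all $j$. By Cauchy's estimate, there is a constant $c_0\in(0,1/2)$ such that $g_m(t)\in B(a,\delta')$ for $|t|\leq c_0$. Let $\tilde g_j(t)$, $j\geq m$, be the orbit that starts from $a$ at time $m$ and is driven by the same noise $\psi(t\eta)$.

The holomorphic function $g_n-\tilde g_n$ is bounded by $C$ for $|t|\leq1-w$, and by $C\kappa^N$ for $|t|\leq c_0$. Hadamard's three circles theorem gives
$$|g_n(t)-\tilde g_n(t)|\leq C\kappa^{cwN}=C\kappa^{cK}\qquad(|t|\leq1-2w),$$
with $c$ and $C$ independent of $K$. We choose $K$ so that the right side is less than $\delta/4$. Then $g_n(t)\in W$ for $|t|\leq1-2w$. The part of $\mathcal R$ in this disk has area at least $cw$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:unif}:}
Let $\sigma$ be the uniform probability measure on $\DD^n$, and let $E\subset\DD^n$ be the event $\{\tau(W)\leq n\}$. Choose $t$ uniformly in $\mathcal R$ and, independently, $\eta$ with law $\sigma$. By Lemma~\ref{l:ring}, we have $\psi(t\eta)\in E$ with probability at least $cw/n\geq cn^{-2}$. For each fixed $t\in\mathcal R$, the law of $t\eta$ is at most $(1-3w)^{-2n}\sigma\leq C\sigma$. Therefore $(\psi_*\sigma)(E)\geq cn^{-2}$.

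The density of $\psi_*\sigma$ with respect to $\sigma$ is $\rho=\prod_j\rho_j$, where
$$\rho_j=\frac{(1-|h_j|^2)^2}{|1-\overline{h_j}\xi_j|^4}.$$
Each $\rho_j$ has mean $1$ and satisfies $|\rho_j-1|\leq C|h_j|$. Hence $\int\rho^6\,d\sigma\leq\prod_j(1+C|h_j|^2)\leq C$. By H\"older's inequality, $(\psi_*\sigma)(E)\leq C\sigma(E)^{5/6}$, so $\sigma(E)\geq cn^{-12/5}$. Now (\ref{eq:markov}) gives $\EE_z\,\tau(W)\leq Cn^{17/5}\leq\e^{-7}$. \qed

\subsection{Proof of Theorem~\ref{t:high}}
Here $z_j(z,h)$ is defined with $q=k$ and $\Phi(\lambda,z)=F(z)+\lambda$.

\begin{lem}\label{l:controlk}
Let $n:=\lceil C\e^{-4-2k}\rceil$ with $C$ large enough, and let $|z|\leq R$. Then there are $1\leq m\leq n$ and $|h|\leq1$ such that $|z_m(z,h)|>2R$ or $\operatorname{dist}(z_m(z,h),\Att(F))\leq\e/2$.
\end{lem}

\begin{proof}
Suppose that $|z_m(z,h)|\leq2R$ for all $m\leq n$ and $|h|\leq1$. Put $x_j:=F^j(z)$. Let $j\geq1$, $1\leq m\leq n-j$ and $|y-x_j|\leq\e/2$. The point $y$ is reached at time $j$ by a sequence of norm at most $1/2$. Hence $|z_m(y,h)|\leq2R$ for $|h|\leq1/2$.

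Write $D_{i,m}:=DF^{m-i}(F^i(y))$. The derivative of $z_m(y,\cdot)$ at $0$ is $\e(D_{1,m},\ldots,D_{m,m})$. So Cauchy's estimate, applied to each coordinate, gives
$$\sum_{i=1}^m\|D_{i,m}\|^2\leq M:=16kR^2\e^{-2}.$$
Let $L\geq1$ bound $\|DF\|$ on $\overline{\BB(0,2R)}$. The same estimate with $i$ in place of $m$ gives $\|D_{0,i}\|^2\leq L^2\|D_{1,i}\|^2\leq L^2M$. Since $D_{0,m}=D_{i,m}D_{0,i}$ for each $i$, we obtain $m\|D_{0,m}\|^2\leq L^2M^2$. Thus $\|DF^m\|\leq1/2$ on $\overline{\BB(x_j,\e/2)}$ whenever $m_0\leq m\leq n-j$, where $m_0:=\lceil4L^2M^2\rceil$.

By the choice of $n$ and the pigeonhole principle, there are positive multiples $j<j'\leq n$ of $m_0$ with $|x_j-x_{j'}|\leq\e/4$. Then $F^{j'-j}$ is a contraction of $\overline{\BB(x_j,\e/2)}$ into itself. So $x_j=z_j(z,0)$ is within $\e/2$ of $\Att(F)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:high}:}
We may assume $|z|\leq R$. Take $n$, $m$ and $h$ from Lemma~\ref{l:controlk}. The map $G:=z_m(z,\cdot)$ is a submersion, so $G(h)$ is a regular value. Let $\xi(t)$ be admissible in the sense of Lemma~\ref{l:slice}, and put $g_j(t):=z_j(z,\xi(t))$ for $j\leq m$. We show that the noise $\xi(t)$ gives $\tau\leq m$ for a set of $t\in\BB(0,2)$ of volume at least $cn^{1-2k}$.

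Suppose first that $|g_j|\leq2R$ on $\BB(0,1)$ for all $j$. Then $g_m(0)=G(h)$ is within $\e/2$ of $\Att(F)$. By the Schwarz lemma, $|g_m(t)-g_m(0)|<\e/2$ for $|t|<\e/(8R)$. This ball has volume $c\e^{2k}\geq cn^{1-2k}$.

Otherwise, call $(t,j)$ a hit if $|g_j(t)|>2R$. There is a hit $(t_1,j_1)$ with $|t_1|<1$. Put
$$H:=1+\max_{|y|\leq2R}|F(y)|,\qquad A:=2+2H/R,\qquad\Omega:=\bigcup_{j\leq m}\{|g_j|>R\}.$$
The radius of a hit $(t,j)$ is the largest $r\leq1/(4A)$ with $\BB(t,r)\subset\Omega$. Note that $j\geq1$ for every hit.

Suppose that $|t|<3/2$ and $r<1/(4A)$. Then there is $t''$ with $|t''-t|=r$ and $|g_j(t'')|\leq R$. If there were no hit $(t',j-1)$ with $|t'-t|<Ar$, we would have $|g_j|\leq H$ on $\BB(t,Ar)$. The Schwarz lemma would then give
$$R<|g_j(t)-g_j(t'')|\leq2H/A<R,$$
which is absurd. So we can pass from hit to hit, lowering $j$ each time, until the radius equals $1/(4A)$ or $|t-t_1|\geq1/2$. All the resulting balls lie in $\Omega\cap\BB(0,2)$, and Lemma~\ref{l:cover} gives the required volume.

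By Lemma~\ref{l:slice}, $\PP_z(\tau\leq n)\geq cn^{1-2k}$. Hence (\ref{eq:markov}) yields $\EE_z\,\tau\leq Cn^{2k}\leq C\e^{-4k(k+2)}$. \qed

\section{Examples}\label{Examples}
\begin{ex}[Siegel disks]\label{ex:siegel}
Let $f$ be a polynomial with an invariant Siegel disk, with center $x$ and linearizing coordinate $\zeta$. Consider additive noise, either Gaussian or uniform. Let $\Delta=\{|\zeta|<r\}$ be relatively compact in the Siegel disk. Choose a smooth function $\varphi$ on $\CC$ that equals $|\zeta|^2$ on $\Delta$, is at least $r^2$ outside $\Delta$, and is constant near $\infty$.

The noise has mean zero and $\varphi\circ f=\varphi$ on $\Delta$. So $\EE_z\,\varphi(Z_1)\leq\varphi(z)+C\e^2$ for $z\in\Delta$, and optional stopping gives $\EE_x\,\tau(\CC\setminus\Delta)\geq c\e^{-2}$. Thus the best exponent valid for all maps in statement 1 of Theorem~\ref{t:hit} lies between $2$ and $4$.
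\end{ex}

\begin{ex}[Real noise]\label{ex:real}
Let $f(z)=z^2-a$ with $0<a<2$, and suppose that $f$ has no finite attracting cycle. The Feigenbaum parameter and the Misiurewicz parameters in this interval are examples. For $s$ slightly larger than $a$, the map $f$ sends $[-s,s]$ into its interior. Under real Gaussian noise, the orbit of $0$ therefore stays in this interval for an expected time at least $\exp(c/\e^2)$. Under complex Gaussian noise, it leaves any fixed disk in expected time at most $\e^{-4+o(1)}$. So Theorem~\ref{t:hit} has no counterpart for real-analytic maps of the line.
\end{ex}

\begin{ex}[The quadratic family]
The constants in subsection~\ref{ss:hit} depend only on $q$, $\beta$ and bounds for the first two derivatives of $\Phi$ on $\{|\lambda|\leq1\}\times\CCI$. Moreover, the hypothesis $\Att(f)\subset S$ is used only for cycles of period at most $N$. Take $S=\{\infty\}$ and $\Phi(\lambda,z)=z^2+a+\lambda$ with $|a|\leq2$. We obtain absolute constants $C$ and $\e_0$ such that for $\e<\e_0$ at least one of the following holds.
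\begin{itemize}
\item[(a)] The map $z^2+a$ has a finite attracting cycle of period at most $C\e^{-2}\log^9(1/\e)$.
\item[(b)] From every initial point, the chain leaves $D(0,10)$ in expected time at most $C\e^{-4}\log^{18}(1/\e)$.
\end{itemize}
In particular, (b) holds uniformly over all non-hyperbolic parameters of the Mandelbrot set, including those of \cite{BC} whose Julia sets have positive area.
\end{ex}

\begin{ex}[H\'enon maps]
Theorem~\ref{t:high} applies to every map $F(x,y)=(p(x)-ay,x)$, where $p$ is a polynomial and $a\in\CC\setminus\{0\}$. In expected time $O(\e^{-32})$, a noisy orbit either leaves a given ball or passes within $\e$ of an attracting periodic point. This holds even if $F$ has infinitely many attracting cycles.
\end{ex}

\end{document}
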